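\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.74,0.78}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}[1]{\lVert #1\rVert_\square}
\newcommand{\nm}[1]{\lVert #1\rVert_1}
\newcommand{\dia}{\hfill$\diamondsuit$}
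\allowdisplaybreaks

\begin{document}

\title[Graphon-valued processes with two-way dependence]
{Large deviations for graphon-valued processes\\ with two-way dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sample-path large deviation principles for dense dynamic random
graphs in which vertices and edges influence each other. The rate at which an
edge flips may depend on the vertex types and on the graph, both globally and
through local quantities such as common neighbours. When the vertices are
driven by an autonomous process, we obtain the principle for every speed of
that process: below, at and above the square of the number $n$ of vertices.
When the vertices jump at rates that depend on the graph, we obtain the
principle at speed $n$ with an explicit rate function, also for vanishing rates
as in voter and infection models. For finitely many types and positive rates we
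identify the large deviations at all speeds from $n$ to $n^2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The large deviation principle (LDP) for the Erd\H{o}s--R\'enyi graph in the
space of graphons is due to Chatterjee and Varadhan \cite{CV}. Inhomogeneous
graphs are treated in \cite{DM}, among others, and Greb\'ik and Pikhurko
\cite{GP} determine how the LDP for a graph sampled from a graphon changes with
the speed. For dynamic graphs with independent edges, sample-path LDPs are
proved in \cite{BHM23} and, for fast switching, in \cite{BBR}.

Our starting point is the paper of Braunsteins, den Hollander and Mandjes
\cite{BHM}. There the vertices carry types that move on their own and obey an
LDP at some speed $\ell(n)$. The main theorem \cite[Theorem 3.5]{BHM} transfers
this LDP to the graphon process, provided that $\ell(n)=o(n^2)$ and that at each
time the edges are independent given the types. For vertices that are reset by
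Poisson clocks, \cite[Theorem 4.1]{BHM} also lets the edge rates depend on the
unlabelled graph as a whole. Speeds of order $n^2$ and higher are treated only
for static graphs \cite[Theorem 2.6]{BHM}. Two-way dependence, in which the
vertices also react to the edges, is singled out as a harder problem and is
left open.

Later work on two-way dependence has produced laws of large numbers for voter
models \cite{BBHM24}, infection models \cite{BBHM26} and jump processes on
adaptive networks \cite{Mac}, as well as a diffusion limit \cite{AHR}. Chaintron
and Diez \cite{CD} obtain mean-field limits and large deviations for diffusions
on networks, in a framework in which the weights may adapt through differential
equations. We know of no earlier LDP for a graphon process in which randomly
flipping edges and vertices influence each other, and of no sample-path LDP at
speed $n^2$ for interacting edges.

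\subsection{Motivation}

Our aim is to remove both the restriction on the speed and the restriction to
one-way dependence. We go beyond \cite{BHM} in four ways.
\begin{itemize}
\item[(i)] Theorem \ref{thm:A} gives the sample-path LDP in all three regimes
$\ell(n)\ll n^2$, $\ell(n)\asymp n^2$ and $\ell(n)\gg n^2$. In each regime the
graph may act on the types through a drift.
\item[(ii)] Theorem \ref{thm:B} gives the LDP at speed $n$ when the jump rates of
the vertices depend on the graph. These rates may vanish. The theorem contains
the LDP of \cite[Theorem 4.1]{BHM} as a special case.
\item[(iii)] For finitely many types and positive rates, Theorem \ref{thm:C} adds
the LDP at every speed above $n$, up to and including $n^2$.
\item[(iv)] No conditional independence is assumed. Edge rates may depend on
local subgraph counts and, in (i) and (ii), on the past.
\end{itemize}
We require throughout that, apart from resets, the edges flip at bounded rates.
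Thus we do not cover the threshold dynamics of \cite[Section 4.2]{BHM}, which
\cite[Theorem 3.5]{BHM} does allow, or the vertex rates of order $n$ in
\cite{AHR}.

The proofs in \cite{BHM,BBHM24,BBHM26} couple the graph to a mimicking process.
We use instead a single martingale estimate for the edges, which is insensitive
to what the vertices do, and a deterministic compactness argument. Several
ingredients are borrowed. Exponential martingales and tilting are used as in
\cite{DG,KOV,Leo}, and the entropy form of the rate function at speed $n$ is
familiar from \cite{DPH,Leo}. The union bound over vertex partitions comes from
\cite{CV}, and the relabelling argument adapts \cite{LS}. We also use Tanaka's
view of types as functions of the noise \cite{Tan,CD}, coupling with independent
copies \cite{Szn}, and chattering controls \cite{War}. Vanishing rates in
mean-field systems were studied in \cite{DRW}.

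\subsection{Outline}

Section \ref{sec:auto} treats autonomous driving processes, and Section
\ref{sec:co} treats vertices whose jumps depend on the graph. Section
\ref{sec:app} gives applications and shows that our condition on vanishing rates
cannot be dropped. Section \ref{sec:proofs} contains the proofs.

\section{Graphon-valued processes with an autonomous driving process}
\label{sec:auto}

We fix notation in Section \ref{sec:defs}, define the model in Section
\ref{sec:model}, list the assumptions in Section \ref{sec:ass}, and state the
LDP in Section \ref{sec:ldp}.

\subsection{Graphs and graphons}\label{sec:defs}

Let $\sW$ be the set of symmetric measurable functions $[0,1]^2\to[0,1]$, modulo
null sets, with the cut norm $\cut{f}=\sup_{U,V}|\int_{U\times V}f|$. Let
$\tilde\sW$ be the compact metric space of unlabelled graphons \cite{Lov}, and
let $\tilde h$ be the class of $h$. Arrays indexed by $[n]$ or $[n]^2$ are
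identified with functions that are constant on the corresponding blocks of
$[0,1]$ or $[0,1]^2$. Integrals without an indicated measure are Lebesgue
integrals over all variables.

Fix $T<\infty$ and a Polish space $\cX$ of \emph{marks}. A \emph{configuration}
$(\xi,W)$ consists of a measurable \emph{marking} $\xi\colon[0,1]\to\cX$ and a
path $W\colon[0,T]\to\sW$ that is c\`adl\`ag in $L^1$. We write $Q_\xi$ for the
law of $\xi$. Convergence $(\xi^n,W^n)\to(\xi,W)$ means that $\xi^n\to\xi$ in
measure and $\sup_t\cut{W^n_t-W_t}\to0$. For a measure-preserving map $\sigma$ of
$[0,1]$, not necessarily invertible, a superscript $\sigma$ denotes composition
with $\sigma$ in every vertex variable.

An \emph{observable} is a continuous map $\Phi$ from configurations to a
separable metric space such that $\Phi(\xi^\sigma,W^\sigma)=\Phi(\xi,W)$ for all
$\sigma$, and such that $\Phi$ is Borel on the configurations with $n$ vertices.
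The main example is
\[
\Phi(\xi,W)=\big(Q_\xi,(\tilde W_t)_{t\in[0,T]}\big)
\in\mathcal P(\cX)\times D([0,T],\tilde\sW),
\]
with the weak topology and the Skorokhod topology. We say that a sequence of
random configurations $(\xi^n,A^n)$ satisfies the \emph{LDP with speed $s_n$ and
action $I$} if, for every observable, $\Phi_n=\Phi(\xi^n,A^n)$ satisfies the LDP
with speed $s_n$ and with the good rate function
\begin{equation}\label{eq:J}
J(z)=\inf\{I(\xi,W)\colon\Phi(\xi,W)=z\}.
\end{equation}
All speeds tend to infinity. We write $\sH$ for relative entropy and put
\[
\cE(a\,|\,b)=a\log(a/b)-a+b,\qquad a,b\ge0,
\]
with $\cE(0\,|\,b)=b$ and $\cE(a\,|\,0)=\infty$ for $a>0$.

\subsection{The model}\label{sec:model}

Vertex $i\in[n]$ receives a random mark $\omega_i$, for instance the path of its
type or the noise that drives its type. The marks may have any joint law. They
form a marking $\xi^n$ with empirical measure $L_n=Q_{\xi^n}$. We write $A^n_t$
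for the adjacency matrix at time $t$, viewed as a graphon, and $\cF_0$ for the
$\sigma$-field generated by $\xi^n$ and $A^n_0$.

An \emph{edge rate} $f$ assigns to each time and configuration a symmetric
function $f_t[\xi,W]$ on $[0,1]^2$. A \emph{vertex rate} assigns a function on
$[0,1]$. All rates take values in $[0,C]$, depend on $W$ only through
$(W_s)_{s<t}$, and satisfy $f_t[\xi^\sigma,W^\sigma]=f_t[\xi,W]^\sigma$. They are
measurable in $t$, and jointly measurable in $t$ and the configuration when the
latter has $n$ vertices. In that case $f_t$ is constant on blocks (Lemma
\ref{lem:sym}), and we write $f^n_t=f_t[\xi^n,A^n]$.

Each mark $\omega$ specifies a finite, possibly empty, set
$R(\omega)\subset(0,T]$ of \emph{reset times}, whose counting measure depends
weakly continuously on $\omega$. A law $Q$ on $\cX$ is \emph{regular} if
$Q(t\in R)=0$ for every $t$. Given edge rates $\lambda$ and $\mu$, the graph
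evolves as follows.
\begin{itemize}
\item An inactive edge $ij$ becomes active at rate $\lambda^n_t(i,j)$.
\item An active edge $ij$ becomes inactive at rate $\mu^n_t(i,j)$.
\item At the times in $R(\omega_i)$, all edges at $i$ become inactive.
\end{itemize}
The flips are constructed by thinning two independent Poisson clocks of rate $C$
on each edge.

\subsection{Key assumptions}\label{sec:ass}

\begin{assumption}\label{as:cont}
For $f\in\{\lambda,\mu\}$, if $(\xi^n,W^n)\to(\xi,W)$, then
$\int_0^T\nm{f_t[\xi^n,W^n]-f_t[\xi,W]}\,\dd t\to0$.\dia
\end{assumption}

\begin{assumption}\label{as:lip}
For $f\in\{\lambda,\mu\}$,
$\nm{f_t[\xi,W]-f_t[\xi,W']}\le L\sup_{s<t}\nm{W_s-W'_s}$.\dia
\end{assumption}

\begin{assumption}\label{as:pos}
Each of $\lambda,\mu$ is either identically $0$ or bounded below by a constant
$c>0$.\dia
\end{assumption}

The last assumption refers to a speed $s_n$. Fix a continuous symmetric function
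$w_0\colon\cX^2\to[0,1]$, and put $w_0^\xi(u,v)=w_0(\xi(u),\xi(v))$.

\begin{assumption}\label{as:init}
For every $\eps>0$, uniformly in the marks,
\[
s_n^{-1}\log\PP\big(\cut{A^n_0-w_0^{\xi^n}}>\eps\bigm|\xi^n\big)\to-\infty.
\tag*{$\diamondsuit$}
\]
\end{assumption}

The empty graph satisfies this at every speed. By Hoeffding's inequality, so does
a graph with independent edges of probability $w_0(\omega_i,\omega_j)$ when
$s_n=o(n^2)$.

\subsection{Sample-path large deviations}\label{sec:ldp}

Given $\xi$, let $\tau_t(u,v)$ be the last reset time of $\xi(u)$ or $\xi(v)$ in
$(0,t]$, and let it be $0$ if there is none. A \emph{flux} for $(\xi,W)$ is a pair
$j=(j^+,j^-)$ of non-negative integrable functions on $[0,T]\times[0,1]^2$,
symmetric in $(u,v)$, such that for every $t$, almost everywhere,
\begin{equation}\label{eq:flux}
W_t=w_0^\xi\,\one\{\tau_t=0\}+\int_{\tau_t}^t(j^+_s-j^-_s)\,\dd s .
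\end{equation}
Put
\begin{align}
\cA(W,j;\lambda,\mu)&=\int_{[0,T]\times[0,1]^2}
\big[\cE(j^+\,|\,\lambda(1-W))+\cE(j^-\,|\,\mu W)\big],\label{eq:A}\\
S(\xi,W)&=\inf\big\{\cA(W,j;\lambda[\xi,W],\mu[\xi,W])\colon
j\text{ is a flux for }(\xi,W)\big\}.\label{eq:S}
\end{align}
Under Assumption \ref{as:lip}, each $\xi$ has a unique \emph{fluid path} $W^\xi$
that has $(\lambda(1-W),\mu W)$ as a flux (Lemma \ref{lem:fluid}). Between resets
it solves
\begin{equation}\label{eq:ode}
\partial_tW_t=\lambda_t[\xi,W](1-W_t)-\mu_t[\xi,W]\,W_t .
\end{equation}

\begin{theorem}\label{thm:A}
Suppose that $L_n$ satisfies the LDP on $\mathcal P(\cX)$ with speed $\ell(n)$
and with a good rate function $K$ that is finite only on regular laws. Let
Assumption \ref{as:cont} hold, and let Assumption \ref{as:init} hold at speed
$\ell(n)\wedge\binom n2$. Then $(\xi^n,A^n)$ satisfies the following LDPs.
\begin{itemize}
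\item[(i)] If $\ell(n)=o(n^2)$ and Assumption \ref{as:lip} holds, then the speed
is $\ell(n)$, and the action is $K(Q_\xi)$ when $W=W^\xi$ and $\infty$ otherwise.
\item[(ii)] If $\ell(n)/\binom n2\to\rho\in(0,\infty)$ and Assumption
\ref{as:pos} holds, then the speed is $\binom n2$ and the action is
$\rho K(Q_\xi)+S(\xi,W)$.
\item[(iii)] If $\ell(n)/n^2\to\infty$, Assumption \ref{as:pos} holds and $K$ has
a unique zero $Q^*$, then the speed is $\binom n2$, and the action is $S(\xi,W)$
when $Q_\xi=Q^*$ and $\infty$ otherwise.
\end{itemize}
\end{theorem}

This is the dynamic counterpart of \cite[Theorem 2.6]{BHM}. Only the marks need
to be autonomous. The types may be functionals of the marks and of the past of
the graph, as in Section \ref{sec:drift}.

\section{Graphon-valued processes with two-way dependence}\label{sec:co}

We now let the graph determine when the vertices jump. Section \ref{sec:comodel}
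defines the model, Section \ref{sec:n} treats speed $n$, and Section \ref{sec:n2}
treats higher speeds.

\subsection{The model}\label{sec:comodel}

Let $\cS$ be a Polish space of initial types and $\cY$ a finite set of labels. A
mark $\omega$ consists of an initial type and finitely many \emph{events}
$(t_k,y_k)$. Thus $\cX$ is the topological disjoint union over $m\ge0$ of the
spaces
\[
\cS\times\{0<t_1<\dots<t_m\le T\}\times\cY^m .
\]
Events with a label in a fixed subset of $\cY$ are resets. Let $\omega|_t$ and
$\omega|_{t-}$ be obtained by keeping only the events in $(0,t]$ and in $(0,t)$,
respectively. A Borel function $\phi_t(\omega)$ is \emph{predictable} if it
depends only on $(t,\omega|_{t-})$.

The initial types are i.i.d.\ with law $\pi$. The initial graph is drawn given the
initial types, and $w_0$ depends only on these. The edges evolve as in Section
\ref{sec:model}. Vertex $i$ experiences an event with label $y$ at rate
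$r^{y,n}_t(i)$, where $r^y$ is a vertex rate. All rates at time $t$ depend on $\xi$
only through $\xi|_{t-}$. Let $\Delta_t(\xi,\xi')$ be the measure of the set where
$\xi|_{t-}\ne\xi'|_{t-}$.

\begin{assumption}\label{as:B1}
Each $f\in\{\lambda,\mu\}\cup\{r^y\colon y\in\cY\}$ is continuous in the sense of
Assumption \ref{as:cont}, and
\[
\nm{f_t[\xi,W]-f_t[\xi',W']}\le
L\Big(\Delta_t(\xi,\xi')+\sup_{s<t}\nm{W_s-W'_s}\Big).
\]
For $f=r^y$, both conditions are required only when $W=W^\xi$.\dia
\end{assumption}

By Lemma \ref{lem:ham} below, for every $Q\in\mathcal P(\cX)$ there is a
predictable function $r^{y,Q}$, unique $\dd t\otimes Q$-a.e., such that
\begin{equation}\label{eq:rQ}
r^y_t[\xi,W^\xi](u)=r^{y,Q}_t(\xi(u))\quad\text{a.e., whenever }Q_\xi=Q.
\end{equation}
Let $Q^\circ$ be the law of a mark with initial type drawn from $\pi$ and no
events.

\begin{assumption}\label{as:B2}
For each $y$ there are $p\ge1$, $c>0$ and a bounded Borel function
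$\kappa_t(\omega,\omega')\ge0$ of $(t,\omega|_{t-},\omega'|_{t-})$ such that, with
$m^Q_t(\omega)=\int\kappa_t(\omega,\omega')\,Q(\dd\omega')$:
\begin{itemize}
\item[(a)] $c\,(m^Q)^p\le r^{y,Q}\le c^{-1}(m^Q)^p$ holds $\dd t\otimes Q$-a.e.,
for every $Q$;
\item[(b)] $c\,\kappa_t(\omega,\omega')\le m_t^{Q^\circ}(\omega)$ for all
$t,\omega,\omega'$.\dia
\end{itemize}
\end{assumption}

If $r^y$ is bounded below when the history of the vertex allows the event, and
vanishes otherwise, then we can take for $\kappa$ the indicator that the event is
allowed. The general form also admits events that must be triggered by other
vertices. Condition (b) then says that triggers are present at the start.

\subsection{Vertex-level fluctuations}\label{sec:n}

If under $Q$ the events with label $y$ have a predictable intensity $q^y$, for
every $y$, then we put
\begin{equation}\label{eq:K}
K(Q)=\sH(Q_0\,|\,\pi)+\sum_{y\in\cY}\int_\cX Q(\dd\omega)\int_0^T
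\cE\big(q^y_t(\omega)\,\big|\,r^{y,Q}_t(\omega)\big)\,\dd t,
\end{equation}
where $Q_0$ is the law of the initial type. Otherwise we put $K(Q)=\infty$.

\begin{theorem}\label{thm:B}
Let Assumptions \ref{as:B1} and \ref{as:B2} hold, and let Assumption
\ref{as:init} hold at speed $n$. Then $(\xi^n,A^n)$ satisfies the LDP with speed
$n$, and with action equal to $K(Q_\xi)$ when $W=W^\xi$ and to $\infty$ otherwise.
The function $K$ in \eqref{eq:K} has a unique zero. In particular, every
observable converges exponentially fast in probability to a deterministic limit.
\end{theorem}

\subsection{Edge-level fluctuations}\label{sec:n2}

In this subsection $\cS=\cY$ is finite, $\pi$ has full support, and there are no
resets. The type of a vertex is the label of its last event, or its initial type
if there has been none. Write $x_t\colon[0,1]\to\cS$ for the profile of types at
time $t$. The vertex rates are arbitrary, with values in $[c,C]$. The edge rates
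are functions $\lambda(x_{t-},W_{t-})$ and $\mu(x_{t-},W_{t-})$ of the current
state, with values in $[c,C]$, and
\begin{equation}\label{eq:cutlip}
\nm{f(x,h)-f(x',h')}\le L\big(|\{x\ne x'\}|+\cut{h-h'}\big),
\qquad f\in\{\lambda,\mu\}.
\end{equation}

At speeds above $n$ the types can be steered for free, and they can be made to
oscillate rapidly. This leads to a convex hull. Let $\mathcal C(W)$ be the closed
convex hull, in $L^1([0,T]\times[0,1]^2)^2$, of the pairs
$(\lambda(x_t,W_t),\mu(x_t,W_t))_{t\in[0,T]}$, where $t\mapsto x_t$ ranges over
all paths of profiles that are piecewise constant with finitely many jumps. Put
\[
\bar S(W)=\inf\cA(W,j;\bar\lambda,\bar\mu),
\]
where the infimum is over $(\bar\lambda,\bar\mu)\in\mathcal C(W)$, over initial
profiles $x_0$, and over $j$ satisfying \eqref{eq:flux} with $\xi=x_0$ and
$\tau\equiv0$.

\begin{theorem}\label{thm:C}
In the above setting, let $s_n/n\to\infty$ and let Assumption \ref{as:init} hold
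at speed $s_n$. For the observables that depend on $W$ only, $A^n$ satisfies the
following LDPs with speed $s_n$.
\begin{itemize}
\item[(i)] If $s_n=\binom n2$, then the action is $\bar S$.
\item[(ii)] If $s_n=o(n^2)$, then the action is $0$ on $\{\bar S=0\}$ and $\infty$
elsewhere.
\end{itemize}
\end{theorem}

If the vertex rates also satisfy Assumption \ref{as:B1}, then Theorems
\ref{thm:B} and \ref{thm:C} together cover all speeds from $n$ to $n^2$.

\section{Applications and extensions}\label{sec:app}

\subsection{Global and local dependence between the edges}\label{sec:local}

Take a single label, let it be a reset, and let $r\equiv\gamma$. Let $\lambda,\mu$
be Lipschitz functions of time, the ages of the two endpoints, the age
distribution and the unlabelled graph. Assumption \ref{as:B1} holds, because
convergence of marks implies convergence of ages at all but finitely many times,
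and because the cut metric is dominated by the $L^1$ distance. Assumption
\ref{as:B2} holds with $\kappa\equiv1$. Theorem \ref{thm:B} then gives the LDP for
the model of \cite[Section 4.1]{BHM}, with $K$ the relative entropy with respect to
the Poisson process of rate $\gamma$.

Local dependence is allowed too. Let $\cS$ be finite, let $F$ be a simple graph on
$[k]$ in which $1$ and $2$ are not adjacent, let $\psi\colon\cS^k\to\mathbb R$, and
put
\[
t_F(x,h)(u_1,u_2)=\int\psi(x(u_1),\dots,x(u_k))
\prod_{ab\in E(F)}h(u_a,u_b)\,\dd u_3\cdots\dd u_k .
\]
Then $t_F$ satisfies \eqref{eq:cutlip}. The dependence on $x$ is clear. For the
dependence on $h$, write $\psi$ as a sum of products, write the $L^1$ norm as an
integral against a sign function of $(u_1,u_2)$, and replace $h$ by $h'$ one edge
$ab$ at a time. Since $\{a,b\}\neq\{1,2\}$, once the other variables are fixed,
$(h-h')(u_a,u_b)$ is multiplied by a bounded function of $u_a$ and a bounded
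function of $u_b$. This gives a multiple of $\cut{h-h'}$. The same argument works
with one root.

Symmetric Lipschitz functions of finitely many such densities are therefore
admissible rates. Examples are triadic closure and Glauber-type dynamics for
exponential random graphs. With a single type, Theorem \ref{thm:A}(iii) gives
their sample-path LDP at speed $\binom n2$, where \cite{BHM23} treats constant
rates.

\subsection{Voter and infection models}

Let $\cS=\cY$ be finite, with types as in Section \ref{sec:n2}. Suppose that there
are no resets, that the edge rates satisfy \eqref{eq:cutlip}, and that
$\lambda,w_0\ge c$. By \eqref{eq:ode}, $W^\xi\ge\delta$ for a constant $\delta>0$.

In the voter model a vertex copies a uniformly chosen neighbour, as in
\cite{BBHM24}. Then
\[
r^y(x,h)(u)=\one\{x(u)\ne y\}\,
\frac{\int h(u,v)\one\{x(v)=y\}\,\dd v}{\int h(u,v)\,\dd v},
\qquad 0/0=0 .
\]
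Assumption \ref{as:B1} follows from Section \ref{sec:local} and the bound
$|a/d-a'/d'|\le(|a-a'|+|d-d'|)/\delta$, valid for $d\ge\delta$ and $0\le a'\le d'$.
If $\pi$ has full support, then Assumption \ref{as:B2} holds with $p=1$ and with
$\kappa$ the indicator that the current type of $\omega$ is not $y$ and that of
$\omega'$ is $y$. So Theorem \ref{thm:B} applies.

The same argument covers SIS and SIR epidemics on adaptive graphs, similar to
those in \cite{BBHM26}, provided that $\pi$ charges the infected type.

\subsection{Feedback through a drift}\label{sec:drift}

Let $\cX=C([0,T],\mathbb R)$, let $\beta$ be bounded and Lipschitz, and define the
types by
\[
X_t(u)=\xi(u)(t)+Y_t(u),\qquad
Y_t(u)=\int_0^t\!\!\int W_s(u,v)\,\beta(X_s(u),X_s(v))\,\dd v\,\dd s .
\]
Let $\lambda,\mu$ be bounded symmetric Lipschitz functions of $(X_t(u),X_t(v))$.
Gronwall's lemma for $\nm{Y_t-Y'_t}$ gives Assumption \ref{as:lip}. It also gives
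Assumption \ref{as:cont}, because $\cut{(W^n_s-W_s)\beta(X_s,X_s)}\to0$ by (F3)
below.

If the marks are independent Brownian motions, then $\ell(n)=n$ by Sanov's
theorem. If $\omega_i(t)=i/n+\ell(n)^{-1/2}B(t)$ for a common Brownian motion $B$,
then Schilder's theorem gives the hypothesis of Theorem \ref{thm:A} for any
prescribed $\ell(n)$. So all three regimes occur with two-way dependence.

\subsection{The condition on vanishing rates cannot be dropped}

Suppose that each vertex has at most one event, which occurs at a rate equal to
the fraction of vertices that have already had theirs. All hypotheses of Theorem
\ref{thm:B} hold except Assumption \ref{as:B2}(b). No event ever occurs, so
$L_n=Q^\circ$ when $\cS$ is a single point. Now let $Q$ describe one event at a
uniform time in $(0,2T]$, discarded if it falls after $T$. Then
\[
K(Q)=\int_0^T\Big(1-\frac t{2T}\Big)\,
\cE\Big(\frac1{2T-t}\,\Big|\,\frac t{2T}\Big)\,\dd t<\infty ,
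\]
and so the lower bound fails.

\section{Proofs}\label{sec:proofs}

Section \ref{sec:prelim} collects general tools. Sections \ref{sec:pfA} and
\ref{sec:pfB} prove the results in Sections \ref{sec:auto} and \ref{sec:co}.

\subsection{Preliminaries}\label{sec:prelim}

We use the following standard facts.

\smallskip\noindent(F1) (See \cite{Jac}.) Consider finitely many counting
processes $N_e$, without common jumps, that have bounded predictable intensities
$a_e$. Their law $P$ is determined by the $a_e$ and by the law $P_0$ of the initial
data. For bounded predictable $\phi_e$, the process
$\exp\sum_e[\int\phi_e\,\dd N_e-\int(\ee^{\phi_e}-1)a_e\,\dd t]$ is a martingale.
If $P'$ has intensities $a'_e\le Ma_e$ and $P_0'\ll P_0$, then
\[
\frac{\dd P'}{\dd P}=\frac{\dd P_0'}{\dd P_0}
\exp\sum_e\Big[\int\log\frac{a'_e}{a_e}\,\dd N_e-\int(a'_e-a_e)\,\dd t\Big],
\]
and hence
$\sH(P'|P)=\sH(P'_0|P_0)+\EE'\sum_e\int\cE(a'_e|a_e)\,\dd t$. We combine this with
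the entropy inequality
\begin{equation}\label{eq:ent}
\log P(E)\ge-\big(\sH(P'|P)+\log2\big)/P'(E).
\end{equation}

\smallskip\noindent(F2) (Weak regularity \cite{FK}.) For every $\eps>0$ there is an
$m$ such that every graph is within $\eps$ in cut norm of a graphon that is
constant on the products of the classes of some partition of its vertices into at
most $m$ classes.

\smallskip\noindent(F3) If $f_n\to f$ in cut norm and $g_n\to g$ in $L^1$, and all
these functions are uniformly bounded, then $f_ng_n\to fg$ in cut norm. (To see
this, approximate $g$ by a step function.)

\smallskip\noindent(F4) (Chernoff bound.) Let $F_m\ge0$ satisfy
$\EE\,\ee^{\theta F_m}\to1$ as $m\to\infty$, for every $\theta>0$. For all
$a,\eps>0$ there is an $m$ such that, for every $N$, the average of $N$ independent
copies of $F_m$ exceeds $\eps$ with probability at most $\ee^{-aN}$.

\begin{lemma}\label{lem:sym}
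Let $z,z'$ be measurable maps from $[0,1]$ to a Polish space.
\begin{itemize}
\item[(a)] If $z$ and $z'$ have the same law, then $z^\sigma=(z')^{\sigma'}$ a.e.\
for some measure-preserving $\sigma,\sigma'$.
\item[(b)] Let $f$ be a bounded function on $[0,1]$ or $[0,1]^2$ such that
$f^\sigma=f^{\sigma'}$ whenever $z^\sigma=z^{\sigma'}$. Then $f$ is a.e.\ a
function of $z(u)$, respectively of $(z(u),z(v))$.
\end{itemize}
\end{lemma}

\begin{proof}
Couple uniform variables $U,U'$ so that $z(U)=z'(U')$ and so that they are
conditionally independent given this common value. Realise $(U,U')$ on $[0,1]$ as
$(\sigma,\sigma')$. This gives (a). With $z'=z$ we get
$\lVert f\rVert_2^2=\int f^\sigma f^{\sigma'}=\lVert\EE[f\,|\,z]\rVert_2^2$, which
gives (b).
\end{proof}

\begin{lemma}\label{lem:relabel}
Let $z^n$ be maps from $[n]$ to a Polish space whose empirical laws are tight. Let
$A^n_t$ be graphs on $[n]$, with $t$ in a countable set. After passing to a
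subsequence and permuting the vertices, $z^n$ converges in measure and each
sequence $(A^n_t)_n$ is Cauchy in cut norm.
\end{lemma}

\begin{proof}
By (F2) there are maps $c^n_{t,k}\colon[n]\to[m_k]$ and matrices $B^n_{t,k}$ such
that $A^n_t$ is within $1/k$ in cut norm of $B^n_{t,k}(c^n_{t,k},c^n_{t,k})$. Put
$Z^n=(z^n,(c^n_{t,k})_{t,k})$. Along a subsequence all the matrices converge, and
the empirical law of $Z^n$ converges to the law of some map $Z$ on $[0,1]$.

Choose maps $\hat Z^n$, constant on the $n$ blocks, that converge to $Z$ in
measure. For a bounded metric, the Wasserstein distance between the empirical laws
of $Z^n$ and $\hat Z^n$ tends to $0$. By Birkhoff's theorem this distance is
attained by a permutation. After applying this permutation we have $Z^n\to Z$ in
measure. Then $B^n_{t,k}(c^n_{t,k},c^n_{t,k})$ converges in $L^1$ for all $t,k$, and
the claim follows.
\end{proof}

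Below, a \emph{sequence of outcomes} consists of one outcome for each $n$ in an
infinite set. It \emph{avoids} the events $B_{n,k}$, $k\in\mathbb N$, if for each $k$
it lies outside $B_{n,k}$ for all large $n$.

\begin{lemma}\label{lem:crit}
Fix an observable $\Phi$ and suppose that the following hold.
\begin{itemize}
\item[(U)] For every $a>0$ there are events $B_{n,k}$, with
$\limsup_ns_n^{-1}\log\PP(B_{n,k})\le-a$ for each $k$, such that every sequence of
outcomes that avoids them has a subsequence along which $\Phi_n\to\Phi(\xi,W)$,
where $I(\xi,W)\le a$.
\item[(L)] $\liminf_ns_n^{-1}\log\PP(\Phi_n\in O)\ge-I(\xi,W)$ whenever $O$ is open
and contains $\Phi(\xi,W)$.
\end{itemize}
Then $\Phi_n$ satisfies the LDP with speed $s_n$ and with the good rate function
\eqref{eq:J}.
\end{lemma}

\begin{proof}
The lower bound is (L). If $k_n\to\infty$ slowly enough, then
$B_n(a)=\bigcup_{k\le k_n}B_{n,k}$ has probability at most $\ee^{-s_n(a-o(1))}$. If
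$F$ is closed and $a<\inf_FJ$, then (U) gives $\{\Phi_n\in F\}\subset B_n(a)$ for
large $n$. This is the upper bound.

Let $J(z_m)\le a<a'$. By (L) there are $n_m\uparrow\infty$ and outcomes outside
$B_{n_m}(a')$ for which $\Phi_{n_m}$ is within $1/m$ of $z_m$. By (U), a subsequence
of $(z_m)$ converges to a point $z$ with $J(z)\le a'$. Repeating the argument for
this subsequence, with $a'$ arbitrarily close to $a$, gives $J(z)\le a$. Hence the
level sets of $J$ are compact.
\end{proof}

\subsection{Proofs of the results in Section \ref{sec:auto}}\label{sec:pfA}

\subsubsection{The fluid path}

For bounded functions $b^\pm\ge0$ on $[0,T]\times[0,1]^2$, the unique path with flux
$(b^+(1-W),b^-W)$ is
\begin{equation}\label{eq:duh}
W_t=w_0^\xi\,\one\{\tau_t=0\}\,\ee^{-\int_0^t(b^++b^-)}
+\int_{\tau_t}^tb^+_s\,\ee^{-\int_s^t(b^++b^-)}\,\dd s .
\end{equation}
It takes values in $[0,1]$. Since the drift $b^+(1-w)-b^-w$ is non-increasing in
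$w$, replacing $b^\pm$ by $\hat b^\pm$ changes $W_t(u,v)$ by at most
\begin{equation}\label{eq:stab}
\int_0^t\big(|b^+_s-\hat b^+_s|+|b^-_s-\hat b^-_s|\big)(u,v)\,\dd s .
\end{equation}

\begin{lemma}\label{lem:fluid}
Under Assumption \ref{as:lip}, $W^\xi$ exists and is unique, and
$W^{\xi^\sigma}=(W^\xi)^\sigma$. Moreover, $\Phi(\xi,W^\xi)$ depends only on $Q_\xi$.
\end{lemma}

\begin{proof}
Let $\Gamma W$ be given by \eqref{eq:duh} with
$(b^+,b^-)=(\lambda[\xi,W],\mu[\xi,W])$. By \eqref{eq:stab},
\[
\nm{(\Gamma W)_t-(\Gamma W')_t}\le2L\int_0^t\sup_{r<s}\nm{W_r-W'_r}\,\dd s .
\]
So a power of $\Gamma$ is a contraction, and $\Gamma$ has a unique fixed point. The
other claims follow from uniqueness and Lemma \ref{lem:sym}(a).
\end{proof}

\subsubsection{The martingale estimate and compactness}\label{sec:tame}

The estimates and the first part of the lemma in this subsection use only that the
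flip rates are predictable and bounded by $C$. They therefore also apply to the
models of Section \ref{sec:co}.

Let $N^{n,\pm}_{ij}$ count the flips of the edge $ij$ up and down, not including
resets. Their intensities are $\alpha^{n,+}=\lambda^n(1-A^n)$ and
$\alpha^{n,-}=\mu^nA^n$, which we set to zero on the diagonal. Let
$\mathcal T_{n,k}$ be the set of pairs
\[
\phi^\pm_{ij}(t)=f^\pm\big(c(i),c(j),\lceil2^kt/T\rceil\big),
\]
where $c\colon[n]\to[2^k]$ is arbitrary and $f^\pm$ is symmetric in its first two
arguments, with values in $[-k,k]\cap2^{-k}\mathbb Z$. Put
\[
\Sigma_{n,k}=\max_{\phi\in\mathcal T_{n,k}}\frac2{n^2}\sum_{i<j}\sum_\pm
\Big[\int\phi^\pm_{ij}\,\dd N^{n,\pm}_{ij}
-\int(\ee^{\phi^\pm_{ij}}-1)\,\alpha^{n,\pm}_{ij}\,\dd t\Big].
\]
This quantity is non-negative, non-decreasing in $k$, and invariant under
permutations of the vertices. Since $|\mathcal T_{n,k}|\le C_k2^{kn}$, (F1) and
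Markov's inequality give
\begin{equation}\label{eq:mart}
\PP(\Sigma_{n,k}>b\mid\cF_0)\le C_k2^{kn}\,\ee^{-bn^2/2}.
\end{equation}
In Section \ref{sec:co}, $\cF_0$ is to be read as the information at time $0$.

Call a sequence of outcomes \emph{$b$-tame} if it has the following properties.
\begin{itemize}
\item[(T1)] $\cut{A^n_0-w_0^{\xi^n}}\to0$.
\item[(T2)] The total numbers of flips, viewed as functions on $[0,1]^2$, are
uniformly integrable.
\item[(T3)] $\limsup_n\Sigma_{n,k}\le b$ for every $k$.
\end{itemize}
Property (T1) follows by avoiding the events
$\{\cut{A^n_0-w_0^{\xi^n}}>1/k\}$, which are superexponentially unlikely by
Assumption \ref{as:init}. For (T2), let $P_{ij}$ be the number of rings of the clocks
on the edge $ij$. Given $a$, (F4) yields numbers $m_k$ such that the event
\[
\Big\{\tbinom n2^{-1}\sum_{i<j}P_{ij}\one\{P_{ij}>m_k\}>1/k\Big\}
\]
has conditional probability at most $\exp(-a\binom n2)$. Avoiding these events gives
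(T2). Finally, avoiding the events $\{\Sigma_{n,k}>1/k\}$ gives (T3) with $b=0$.
Hence:
\begin{equation}\label{eq:zero}
\text{\parbox{0.84\textwidth}{\emph{at any speed $o(n^2)$, $0$-tameness follows by
avoiding countably many sequences of superexponentially unlikely events.}}}
\end{equation}

\begin{lemma}\label{lem:compact}
Consider a $b$-tame sequence of outcomes along which $L_n$ converges to a regular law
$Q$. After passing to a subsequence and permuting the vertices,
$(\xi^n,A^n)\to(\xi,W)$ with $Q_\xi=Q$, and $\alpha^{n,\pm}\to\alpha^\pm$ weakly.
Moreover, $(\xi,W)$ has a flux $j$ with
\begin{equation}\label{eq:cost}
\int\big[\cE(j^+|\alpha^+)+\cE(j^-|\alpha^-)\big]\le b .
\end{equation}
Any further Polish-valued vertex data with tight empirical laws can be made to
converge in measure at the same time.

Under Assumption \ref{as:cont}, $S(\xi,W)\le b$. If in addition $b=0$ and Assumption
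\ref{as:lip} holds, then $W=W^\xi$.
\end{lemma}

\begin{proof}
Call the times $Tl2^{-m}$ dyadic. By Lemma \ref{lem:relabel} we may assume that
$\xi^n\to\xi$ in measure, together with the further data, and that $(A^n_t)_n$ is
Cauchy in cut norm for each dyadic $t$. By (T2) and the Dunford--Pettis theorem we may
assume that $N^{n,\pm}(I)\to\nu^\pm(I)$ weakly in $L^1([0,1]^2)$ for each dyadic time
interval $I$. We may also assume that the bounded functions $\alpha^{n,\pm}$ converge
weakly to some $\alpha^\pm$. By (T2), weak convergence of $N^{n,\pm}(I)$ is preserved
under multiplication by bounded functions that converge in measure.

\smallskip\noindent\emph{Step 1: the flux.}
Let $j^\pm_k$ and $\alpha^\pm_k$ be the averages of $\nu^\pm$ and $\alpha^\pm$ over the
dyadic boxes of level $k$ in $[0,T]\times[0,1]^2$. Let $\phi^\pm$ be symmetric and
constant on these boxes, with dyadic rational values. Outside a set of pairs $(u,v)$
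of vanishing measure, $\phi$ coincides with an element of $\mathcal T_{n,k'}$, for a
fixed $k'$. So (T3) gives
\[
\sum_\pm\int\big[\phi^\pm j^\pm_k-(\ee^{\phi^\pm}-1)\alpha^\pm_k\big]\le b .
\]
Optimising over $\phi$ yields $\sum_\pm\int\cE(j^\pm_k|\alpha^\pm_k)\le b$. As
$\alpha^\pm_k\le C$, the martingales $(j^\pm_k)_k$ are bounded in $L\log L$. They
converge a.e.\ and in $L^1$ to limits $j^\pm$, which satisfy
$\nu^\pm(I)=\int_Ij^\pm_s\,\dd s$. Fatou's lemma gives \eqref{eq:cost}.

\smallskip\noindent\emph{Step 2: dyadic times.}
Define $W$ by \eqref{eq:flux}. By regularity of $Q$ and dominated convergence, $W$ is
continuous in $L^1$. With $\tau^n$ defined from $\xi^n$, we have
\begin{equation}\label{eq:finite}
A^n_t=A^n_0\,\one\{\tau^n_t=0\}+(N^{n,+}-N^{n,-})((\tau^n_t,t]).
\end{equation}
Fix a dyadic $t$ and a large $m$. Round $\tau^n_t$ and $\tau_t$ up to multiples of
$T2^{-m}$, and call the results $\bar\tau^n$ and $\bar\tau$. Almost no $\xi(u)$ has a
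dyadic reset time, so $\bar\tau^n=\bar\tau$ outside a set of vanishing measure. By (T1)
and the continuity of $w_0$, the first term in \eqref{eq:finite} converges weakly to
$w_0^\xi\one\{\tau_t=0\}$. Also,
\[
(N^{n,+}-N^{n,-})((\bar\tau^n,t])\to\int_{\bar\tau}^t(j^+_s-j^-_s)\,\dd s
\quad\text{weakly}.
\]
The rounding error is at most the number of flips in the dyadic interval of level $m$
that ends at $\bar\tau^n$. Its $L^1$ norm converges to the integral of $j^++j^-$ over a
set of measure at most $T2^{-m}$, and this tends to $0$ as $m\to\infty$. So
$A^n_t\to W_t$ weakly. Being Cauchy in cut norm, the sequence converges to $W_t$ in cut
norm. In particular, $W$ takes values in $\sW$.

\smallskip\noindent\emph{Step 3: uniformity in time.}
For $s<t$,
\begin{equation}\label{eq:osc}
\sup_{r\in[s,t]}\nm{A^n_r-A^n_s}\le\nm{(N^{n,+}+N^{n,-})((s,t])}
+2L_n(R\cap[s,t]\ne\emptyset).
\end{equation}
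For dyadic $s,t$, the upper limit of the right-hand side is at most
$\int_s^t\nm{j^+_r+j^-_r}\,\dd r+2Q(R\cap[s,t]\ne\emptyset)$. By regularity and the
compactness of $[0,T]$, this tends to $0$ uniformly as $t-s\to0$. Together with Step 2,
this gives $\sup_t\cut{A^n_t-W_t}\to0$.

\smallskip
Under Assumption \ref{as:cont}, $\lambda^n\to\lambda[\xi,W]$ and $\mu^n\to\mu[\xi,W]$ in
$L^1$. Hence $\alpha^+=\lambda[\xi,W](1-W)$ and $\alpha^-=\mu[\xi,W]W$, and so
$S(\xi,W)\le b$. If $b=0$, then $j^\pm=\alpha^\pm$, which identifies $W$ as the fluid
path.
\end{proof}

\subsubsection{Lower bounds given the marks}

\begin{lemma}\label{lem:trunc}
Let $j$ be a flux for $(\xi,W)$. Let $\lambda,\mu$ be symmetric functions, each of which
is identically $0$ or has values in $[c,C]$, with $\cA(W,j;\lambda,\mu)<\infty$. There
are paths $W^M$ with fluxes $j^M=(b_M^+(1-W^M),b_M^-W^M)$, where $0\le b^\pm_M\le M$ and
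$b_M^\pm=0$ wherever $j^\pm=0$, such that as $M\to\infty$
\[
\sup_t\nm{W^M_t-W_t}\to0,\qquad
\cA(W^M,j^M;\lambda^M,\mu^M)\to\cA(W,j;\lambda,\mu).
\]
Here $\lambda^M,\mu^M$ are any functions that obey the same bounds as $\lambda,\mu$ and
converge to them in measure.
\end{lemma}

\begin{proof}
Since the cost is finite, we can write $j^+=a^+(1-W)$ and $j^-=a^-W$, with $a^\pm=0$
where $j^\pm=0$. For each $(u,v)$, let $W^M$ have the same initial value and the same
resets as $W$, and let it solve $\partial_tW^M=j^{M,+}-j^{M,-}$ between resets, where
\[
j^{M,+}=(a^+\wedge M)\,\big(1-(W\vee W^M)\big),\qquad
j^{M,-}=(a^-\wedge M)\,(W\wedge W^M).
\]
The drift is Lipschitz and non-increasing in $W^M$, and it preserves $[0,1]$. Comparing
it with $\partial_tW$ at the point $W^M=W$, we get
\[
\sup_t|W^M_t-W_t|\le\int_0^T\big[(a^+-M)_+(1-W)+(a^--M)_+W\big]\,\dd t .
\]
The right-hand side tends to $0$ in $L^1([0,1]^2)$ by dominated convergence.

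Put $b_M^+=j^{M,+}/(1-W^M)$ and $b_M^-=j^{M,-}/W^M$, with $0/0=0$. Then
$b_M^\pm\le a^\pm\wedge M$, $j^{M,\pm}\le j^\pm$, and $j^{M,\pm}\to j^\pm$ in measure.
If $\lambda\equiv0$, then the first term in $\cA$ vanishes throughout. Otherwise
\[
\cE\big(j^{M,+}\,|\,\lambda^M(1-W^M)\big)\le j^+\log_+(a^+/c)+C,
\]
and the right-hand side is integrable because the cost is finite. The left-hand side
converges in measure to $\cE(j^+|\lambda(1-W))$. Indeed, on $\{W<1\}$ this follows by
continuity, and on $\{W=1\}$ we have $j^{M,+}=0$. The second term is handled in the
same way.
\end{proof}

Fix a metric on $\mathcal P(\cX)$ that generates the weak topology.

\begin{proposition}\label{pr:lower}
Let Assumption \ref{as:cont} hold, let $Q_\xi$ be regular, and let $O$ be an open set
that contains $\Phi(\xi,W)$. Let $\eps_n\to0$, and let $E_n\in\cF_0$ be events on which
$\operatorname{dist}(L_n,Q_\xi)\le\eps_n$ and $\cut{A^n_0-w_0^{\xi^n}}\le\eps_n$. Then
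the following hold uniformly on $E_n$.
\begin{itemize}
\item[(a)] Under Assumption \ref{as:lip}, if $W=W^\xi$, then
$\PP(\Phi_n\in O\mid\cF_0)\to1$.
\item[(b)] Under Assumption \ref{as:pos},
$\liminf_n\binom n2^{-1}\log\PP(\Phi_n\in O\mid\cF_0)\ge-S(\xi,W)$.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to argue along an arbitrary sequence of initial data in $E_n$.

(a) If the claim fails, then the bounds in Section \ref{sec:tame} provide a $0$-tame
sequence of outcomes with $\Phi_n\notin O$. By Lemma \ref{lem:compact}, along a
subsequence $\Phi_n\to\Phi(\xi',W^{\xi'})$ with $Q_{\xi'}=Q_\xi$. By Lemma
\ref{lem:fluid} this limit lies in $O$, which is a contradiction.

(b) By Lemma \ref{lem:trunc} and Assumption \ref{as:cont}, it suffices to prove the bound
with $S(\xi,W)$ replaced by the cost of a flux $(b^+(1-W),b^-W)$ with $b^\pm\le M$, where
$b^+=0$ if $\lambda\equiv0$ and $b^-=0$ if $\mu\equiv0$. As in the proof of Lemma
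\ref{lem:relabel}, we can permute the vertices so that $\xi^n\to\xi$ in measure. Let
$b^{n,\pm}$ be the block averages of $b^\pm$, so that $b^{n,\pm}\to b^\pm$ in $L^1$. Under
$\PP'$, let the edges flip independently at the rates $b^{n,\pm}$, with the same resets
as before.

Off the diagonal, the mean of $A^n_t$ under $\PP'$ is given by \eqref{eq:duh} with
$A^n_0,\tau^n,b^{n,\pm}$ in place of $w_0^\xi,\tau,b^\pm$. By (F3) it converges to $W_t$
in cut norm. By Hoeffding's inequality and a union bound over the $4^n$ pairs of vertex
sets, $\cut{A^n_t-W_t}\to0$ in probability for each $t$. The flips are dominated by
independent Poisson clocks of rate $2M$, so \eqref{eq:osc} makes this convergence uniform
in $t$. Thus $\PP'(\Phi_n\in O)\to1$, and $\lambda^n\to\lambda[\xi,W]$ and
$\mu^n\to\mu[\xi,W]$ in $L^1$ in probability. By (F1),
\[
\frac2{n^2}\sH(\PP'|\PP)=\EE'\int\big[(1-A^n)\,\cE(b^{n,+}|\lambda^n)
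+A^n\,\cE(b^{n,-}|\mu^n)\big]+O(1/n).
\]
The two factors $\cE(\cdot|\cdot)$ are bounded and converge in $L^1$, while $A^n$ converges
weakly. So the right-hand side tends to the cost of the flux, and \eqref{eq:ent}
completes the proof.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:A}}

In case (i) put $s_n=\ell(n)$ and $K'=K$. In cases (ii) and (iii) put $s_n=\binom n2$. In
case (ii) put $K'=\rho K$. In case (iii) let $K'$ be $0$ at $Q^*$ and $\infty$ elsewhere.
In each case $L_n$ satisfies the LDP with speed $s_n$ and good rate function $K'$. We
verify the conditions of Lemma \ref{lem:crit}.

\smallskip\noindent\underline{(L):}
Let $K'(Q_\xi)<\infty$. If $\eps_n\to0$ slowly enough, then by Assumption \ref{as:init} the
event $E_n$ defined by the two inequalities in Proposition \ref{pr:lower} has probability
at least $\exp(-s_n(K'(Q_\xi)+o(1)))$. Now apply part (a) of that proposition in case (i),
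and part (b) in cases (ii) and (iii).

\smallskip\noindent\underline{(U):}
We include the events $\{\operatorname{dist}(L_n,\{K'\le a\})\ge1/k\}$. If they are avoided,
then along a subsequence $L_n\to Q$ with $K'(Q)\le a$, and $Q$ is regular. In case (i) we
add the events in \eqref{eq:zero} and apply Lemma \ref{lem:compact}.

In cases (ii) and (iii) we add the events that enforce (T1) and (T2), and the events
\[
\{L_n\in B,\ \Sigma_{n,k}>a-\inf\nolimits_BK'\}.
\]
Here $k\in\mathbb N$, and $B$ ranges over the closed balls with rational radius and centre
in a countable dense set. Since $L_n$ is $\cF_0$-measurable, \eqref{eq:mart} shows that each
of these events has probability at most $\ee^{-s_n(a-o(1))}$. Shrink $B$ to $Q$ and use the
lower semicontinuity of $K'$. This shows that the subsequence is $(a-K'(Q))$-tame. Lemma
\ref{lem:compact} now gives a limit with $K'(Q_\xi)+S(\xi,W)\le a$.\qed

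\subsection{Proofs of the results in Section \ref{sec:co}}\label{sec:pfB}

\subsubsection{Stability and approximation}

\begin{lemma}\label{lem:ham}
Under Assumption \ref{as:B1} there is a constant $L'$ such that
\begin{equation}\label{eq:ham}
\nm{r^y_t[\xi,W^\xi]-r^y_t[\xi',W^{\xi'}]}\le L'\Delta_t(\xi,\xi'),\qquad
\sup_t\nm{W_t^\xi-W_t^{\xi'}}\le L'\,|\{\xi\ne\xi'\}| .
\end{equation}
Moreover, the representation \eqref{eq:rQ} holds.
\end{lemma}

\begin{proof}
Put $D_t=\sup_{s<t}\nm{W^\xi_s-W^{\xi'}_s}$. Apply \eqref{eq:stab} to the pairs $(u,v)$ for
which $\xi$ and $\xi'$ agree before time $t$ at both $u$ and $v$. This gives
\[
D_t\le2\Delta_t+2L\int_0^t(\Delta_s+D_s)\,\dd s .
\]
Since $\Delta$ is non-decreasing, Gronwall's lemma bounds $D_t$ by a multiple of $\Delta_t$.
Time $T$ itself is treated in the same way, with $|\{\xi\ne\xi'\}|$ in place of $\Delta_T$.
This proves \eqref{eq:ham}.

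By \eqref{eq:ham} and Lemma \ref{lem:sym}(b) with $z=\xi|_{t-}$, the function
$r^y_t[\xi,W^\xi]$ is for each $t$ a function of $\xi|_{t-}$. So $r^y[\xi,W^\xi]$ equals its
conditional expectation given $(t,\xi(u)|_{t-})$, which defines $r^{y,Q}$. By Lemma
\ref{lem:sym}(a), this function depends only on $Q$.
\end{proof}

Say that $Q$ has \emph{bounded tilt} if $K(Q)<\infty$ and, for some $M$, we have
$q^y\le Mr^{y,Q}$ a.e.\ for all $y$.

\begin{lemma}\label{lem:approx}
Let Assumptions \ref{as:B1} and \ref{as:B2} hold, and let $K(Q)<\infty$. There are markings
$\xi,\xi^M$ such that $Q_\xi=Q$, the law $Q^M$ of $\xi^M$ has bounded tilt,
$|\{\xi^M\ne\xi\}|\to0$, and $\limsup_MK(Q^M)\le K(Q)$.
\end{lemma}

\begin{proof}
Let $\omega$ have law $Q$. Call an event $(t,y)$ of $\omega$ \emph{large} if
$q^y_t(\omega)>Mr^{y,Q}_t(\omega)$. The expected number of large events is
\[
\delta_M=\sum_y\EE\int q^y\,\one\{q^y>Mr^{y,Q}\}\,\dd t .
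\]
This tends to $0$, because $K(Q)<\infty$ implies that $q^y$ is integrable and vanishes where
$r^{y,Q}$ does.

Take the same $c$ for all labels in Assumption \ref{as:B2}, and put $\eps=\delta_M/c$, which is
at most $\frac12$ for large $M$. With probability $\eps$, independently of $\omega$, let
$\omega^M$ be an independent sample from $Q^\circ$. Otherwise, obtain $\omega^M$ from $\omega$ by
deleting the first large event and all later events. Realise all these variables on $[0,1]$ as
$\xi$ and $\xi^M$. Then $|\{\xi^M\ne\xi\}|\le\eps+\delta_M$. By Assumption \ref{as:B2}(b),
\begin{equation}\label{eq:half}
m^{Q^M}\ge(1-\eps)\big(m^Q-\delta_Mc^{-1}m^{Q^\circ}\big)+\eps\,m^{Q^\circ}\ge\tfrac12m^Q .
\end{equation}

Consider the filtration generated by $\omega$, with the auxiliary randomness known at time $0$.
In this filtration $\omega^M$ has intensity $\tilde q^y_t=q^y_t(\omega)\one_G$. Here $G$ is the
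event that no resampling took place, that no large event occurred before $t$, and that
$q^y_t(\omega)\le Mr^{y,Q}_t(\omega)$. On $G$ we have $\omega^M|_{t-}=\omega|_{t-}$. Write
$r=r^{y,Q}(\omega)$ and $\tilde r=r^{y,Q^M}(\omega^M)$. By \eqref{eq:half} and Assumption
\ref{as:B2}(a), we have $\tilde r\ge c'r$ on $G$, where $c'=c^22^{-p}$. Hence
\[
\tilde q^y\le(M/c')\,\tilde r,\qquad
\cE(\tilde q^y|\tilde r)\le q^y\log_+\!\big(q^y/(c'r)\big)+C ,
\]
and the last expression is integrable.

We have $\tilde q^y\to q^y$ in measure, and $\tilde r\to r$ in measure by \eqref{eq:ham}. Also
$\tilde q^y=q^y=0$ where $r=0$. So dominated convergence gives
$\EE\int\cE(\tilde q^y|\tilde r)\,\dd t\to\EE\int\cE(q^y|r)\,\dd t$.

The intensity of $Q^M$ is the conditional expectation of $\tilde q^y$ given $(t,\omega^M|_{t-})$,
and $\tilde r$ is a function of the same variables. So this intensity is at most
$(M/c')r^{y,Q^M}$, and by Jensen's inequality its cost is at most that of $\tilde q^y$. Finally,
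$\sH((1-\eps)Q_0+\eps\pi\,|\,\pi)\le\sH(Q_0|\pi)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:B}}

We verify the conditions of Lemma \ref{lem:crit} with $s_n=n$.

\smallskip\noindent\emph{Step 1: tightness of the marks.}
By thinning, $\omega_i$ arises by deleting events from $\hat\omega_i$. Here the $\hat\omega_i$ are
i.i.d., and have Poisson events of rate $C$ for each label. Choose increasing compact sets
$\cS_m\subset\cS$ with $\pi(\cS_m)\to1$. Let $\mathcal K_m$ be the set of marks with initial type
in $\cS_m$ whose event times are at distance at least $1/m$ from each other and from $0$. This set
is compact, and it is preserved by the deletion of events. Write $|\omega|$ for the number of
events of $\omega$.

Given $a$ and $k$, (F4) provides an $m$ such that each of the events
\[
\frac1n\sum_i(1+|\hat\omega_i|)\one\{\hat\omega_i\notin\mathcal K_m\}>\frac1k,
\qquad
\frac1n\sum_i\one\{\hat\omega_i\text{ has an event in }I\}>\frac1k
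\]
has probability at most $\ee^{-an}$. Here $I$ ranges over a finite cover of $[0,T]$ by relatively
open intervals of length at most $1/m$. Along any sequence of outcomes that avoids these events,
$(L_n)$ is tight and $|\omega|$ is uniformly integrable under $(L_n)$. Moreover, no limit point has
an event at a fixed time with positive probability. In particular, all limit points are regular.

\smallskip\noindent\emph{Step 2: condition \textup{(U)}.}
Every Polish space carries a countable family of bounded continuous functions that is closed under
truncation at integer levels and is dense in $L^1$ of every finite measure. Take $g$ from such a
family on $\cS$. Take
\[
\phi^y_t(\omega)=\sum_l\one_{(t_l,t_{l+1}]}(t)\,f^y_l(\omega|_{t_l}),
\]
with finitely many dyadic times $t_l$ and with $f_l^y$ from such a family on $\cX$. Let $x(\omega)$
be the initial type of $\omega$, and let $\eta^y_\omega$ be the counting measure of its events with
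label $y$. Put
\begin{align*}
\Theta_n={}&\frac1n\sum_ig(x(\omega_i))-\log\int\ee^g\,\dd\pi\\
&+\frac1n\sum_{i,y}\Big[\int\phi^y(\omega_i)\,\dd\eta^y_{\omega_i}
-\int(\ee^{\phi^y(\omega_i)}-1)\,r^{y,n}(i)\,\dd t\Big].
\end{align*}
By (F1), $\PP(\Theta_n>a)\le\ee^{-an}$.

Consider a sequence of outcomes that avoids these countably many events, those in Step 1, and those
in \eqref{eq:zero}. By Lemma \ref{lem:compact} we may assume that $(\xi^n,A^n)\to(\xi,W^\xi)$. Put
$Q=Q_\xi$. By Assumption \ref{as:B1}, $r^{y,n}\to r^{y,Q}(\xi)$ in $L^1$. The test functions are
continuous at marks without events at dyadic times, and $|\omega|$ is uniformly integrable. So we
can pass to the limit in $\Theta_n\le a$, and we obtain
\begin{equation}\label{eq:dual}
\int g\,\dd Q_0-\log\int\ee^g\,\dd\pi
+\sum_y\Big[\int\phi^y\,\dd\nu^y-\int(\ee^{\phi^y}-1)\,\dd\alpha^y\Big]\le a .
\end{equation}
Here $\nu^y=\eta^y_\omega(\dd t)\,Q(\dd\omega)$ and $\alpha^y=r^{y,Q}\,\dd t\,Q(\dd\omega)$ are
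finite measures on the predictable $\sigma$-field.

The test functions generate that $\sigma$-field, and by density \eqref{eq:dual} extends to all
bounded measurable $g$ and all bounded predictable $\phi^y$. Taking the supremum, we find that
$\nu^y\ll\alpha^y$ and
\[
\sH(Q_0|\pi)+\sum_y\int\cE\big(\dd\nu^y/\dd\alpha^y\,|\,1\big)\,\dd\alpha^y\le a .
\]
By the definition of an intensity, $q^y=r^{y,Q}\,\dd\nu^y/\dd\alpha^y$ is the intensity of $Q$.
Hence $K(Q)\le a$.

\smallskip\noindent\emph{Step 3: the tilted process.}
By Lemmas \ref{lem:fluid}, \ref{lem:ham} and \ref{lem:approx}, it suffices to prove (L) when
$Q=Q_\xi$ has bounded tilt and $W=W^\xi$. Choose versions of the $q^y$ with $q^y\le MC$ everywhere.

Define $\PP'$ as follows. The initial types are i.i.d.\ with law $Q_0$. The conditional law of the
initial graph and the rules for the edges are unchanged. Vertex $i$ has intensities
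\[
\hat q^y_t(i)=q^y_t(\omega_i)\wedge Mr^{y,n}_t(i).
\]
We construct $\omega_i$ by thinning Poisson measures on $(0,T]\times[0,MC]$. From the same initial
type and the same Poisson measures we construct $\bar\omega_i$, with intensities
$q^y_t(\bar\omega_i)$. By (F1) the $\bar\omega_i$ are i.i.d.\ with law $Q$. They form a marking
$\bar\xi^n$.

As long as $\omega_i$ and $\bar\omega_i$ agree, they separate at rate
\[
\sum_y\big(q^y_t(\bar\omega_i)-Mr^{y,n}_t(i)\big)_+
\le M\sum_y\big|r^{y,Q}_t(\bar\omega_i)-r^{y,n}_t(i)\big| .
\]
The compensated number of separations is a martingale with variance $O(n)$. By Doob's inequality,
\begin{equation}\label{eq:sep}
\Delta_t(\xi^n,\bar\xi^n)\le
M\sum_y\int_0^t\nm{r^{y,Q}_s(\bar\xi^n)-r^{y,n}_s}\,\dd s+o(1),
\end{equation}
uniformly in $t$, in $\PP'$-probability.

\smallskip\noindent\emph{Step 4: condition \textup{(L)}.}
Step 1 and \eqref{eq:zero} also apply under $\PP'$, because all rates are bounded. So there are
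events of $\PP'$-probability tending to $1$ on which every sequence of outcomes has the following
properties.
\begin{itemize}
\item It is $0$-tame, and it satisfies \eqref{eq:sep} and the conclusions of Step 1.
\item The empirical law of the i.i.d.\ vectors
$(\bar\omega_i,(r^{y,Q}(\bar\omega_i),q^y(\bar\omega_i))_y)$ converges to their common law. The
intensities are viewed here as elements of $L^1[0,T]$.
\end{itemize}
Apply Lemma \ref{lem:compact} to such a sequence, with these vectors as further data. Along a
subsequence, $(\xi^n,A^n)\to(\zeta,W^\zeta)$ and $\bar\xi^n\to\bar\zeta$, where $\bar\zeta$ has law
$Q$. Moreover, in $L^1$,
\[
r^{y,n}\to r^y[\zeta,W^\zeta],\qquad
r^{y,Q}(\bar\xi^n)\to r^y[\bar\zeta,W^{\bar\zeta}],\qquad
q^y(\bar\xi^n)\to q^y(\bar\zeta).
\]
The set $\{(\omega,\omega')\colon\omega|_{t-}=\omega'|_{t-}\}$ is closed, so $\Delta_t$ is lower
semicontinuous. Hence \eqref{eq:sep} and \eqref{eq:ham} give
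\[
\Delta_t(\zeta,\bar\zeta)\le ML'|\cY|\int_0^t\Delta_s(\zeta,\bar\zeta)\,\dd s .
\]
By Gronwall's lemma, and since there are no events at time $T$, we get $\zeta=\bar\zeta$ a.e. It
follows that $\Phi_n\to\Phi(\xi,W^\xi)$ and, by \eqref{eq:sep}, that
$\Delta_T(\xi^n,\bar\xi^n)\to0$.

The function $(a,b)\mapsto\cE(a\wedge Mb\,|\,b)$ is continuous and bounded on
$[0,MC]\times[0,C]$. Therefore
\[
\sum_y\int\cE(\hat q^y|r^{y,n})\to K(Q)-\sH(Q_0|\pi),
\]
and the left-hand side is uniformly bounded. These limits do not depend on the subsequence, so they
hold in $\PP'$-probability. Thus $\PP'(\Phi_n\in O)\to1$. By (F1), the relative entropy of the law
of $(\xi^n,A^n)$ under $\PP'$ with respect to its law under $\PP$ is $n(K(Q)+o(1))$. Now
\eqref{eq:ent} gives (L).

\smallskip\noindent\emph{Step 5: the zero of $K$.}
Taking $\Phi(\xi,W)=Q_\xi$, we see that $K$ is a good rate function, so it has a zero. Let $Q$ and
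$Q'$ be zeros. They have initial law $\pi$, and intensities $r^{y,Q}$ and $r^{y,Q'}$. Couple them by
thinning as in Step 3, and realise the coupling as markings $\zeta,\zeta'$. By \eqref{eq:ham},
$\Delta_t(\zeta,\zeta')\le L'|\cY|\int_0^t\Delta_s(\zeta,\zeta')\,\dd s$, and so $Q=Q'$.\qed

\subsubsection{Proof of Theorem \ref{thm:C}}

We again use Lemma \ref{lem:crit}.

\smallskip\noindent\emph{Step 1: condition \textup{(U)}.}
In case (i), avoid the events $\{\Sigma_{n,k}>a\}$ and the events that enforce (T1) and (T2), and
put $b=a$. In case (ii), avoid the events in \eqref{eq:zero} and put $b=0$. Apply the first part of
Lemma \ref{lem:compact} with the initial types as marks. Their empirical laws are tight because
$\cS$ is finite. We obtain $\sup_t\cut{A^n_t-W_t}\to0$ and a flux that satisfies \eqref{eq:cost}. We
may also assume that $(\lambda^n,\mu^n)\to(\bar\lambda,\bar\mu)$ weakly.

Let $x^n_t$ be the profile of types. By \eqref{eq:cutlip},
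$\nm{\lambda^n_t-\lambda(x^n_t,W_t)}\to0$ for a.e.\ $t$, and likewise for $\mu$. Closed convex sets
are weakly closed, so $(\bar\lambda,\bar\mu)\in\mathcal C(W)$.

Next, by (F2) choose a step graphon $g$ with $m$ classes within $\eps$ of $A^n_t$. By Lemma
\ref{lem:sym}(b), $\lambda(x^n_t,g)$ is a step function with at most $m|\cS|$ classes. It is within
$L\eps$ of $\lambda^n_t$ in $L^1$. Hence
\[
\cut{\lambda^n_t\,(A^n_t-W_t)}\le L\eps+Cm^2|\cS|^2\,\cut{A^n_t-W_t}.
\]
Letting $n\to\infty$ and then $\eps\to0$ gives $\alpha^+=\bar\lambda(1-W)$. Similarly
$\alpha^-=\bar\mu W$. So $\bar S(W)\le b$.

\smallskip\noindent\emph{Step 2: removing the convex hull.}
We claim that if $\bar S(W)<\infty$ and $\eps>0$, then there is a configuration $(\xi,W')$, with
$\xi$ taking finitely many values, such that
\begin{equation}\label{eq:chatter}
\sup_t\nm{W'_t-W_t}<\eps,\qquad S(\xi,W')<\bar S(W)+\eps .
\end{equation}
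Choose nearly optimal $x_0$, $j$ and $(\bar\lambda,\bar\mu)$, and apply Lemma \ref{lem:trunc}. For
$(\lambda^M,\mu^M)$ we take finite convex combinations that approximate $(\bar\lambda,\bar\mu)$,
with $W$ replaced by $W^M$. This is allowed by \eqref{eq:cutlip}. We may therefore assume that
$j=(b^+(1-W),b^-W)$ with $b^\pm$ bounded, and that
\[
(\bar\lambda_t,\bar\mu_t)=\sum_{l}p_l\,\big(\lambda(x^l_t,W_t),\mu(x^l_t,W_t)\big)
\]
is a finite convex combination.

Cut $[0,T]$ into $k$ equal intervals. Let $x^{(k)}$ equal $x_0$ on the first interval. On each of
the others, let it follow $x^l$ on a subinterval of relative length $p_l$, for every $l$. Put
\[
\lambda^k_t=\lambda(x^{(k)}_t,W_t),\quad\mu^k_t=\mu(x^{(k)}_t,W_t),\quad
b^{k,+}=b^+\lambda^k/\bar\lambda,\quad b^{k,-}=b^-\mu^k/\bar\mu .
\]
For a.e.\ $(u,v)$, we have $\lambda^k\to\bar\lambda$, $\mu^k\to\bar\mu$ and $b^{k,\pm}\to b^\pm$
weakly as functions of time. So the paths $W^k$ given by \eqref{eq:duh} with $b^{k,\pm}$ satisfy
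$\sup_t\nm{W^k_t-W_t}\to0$. By \eqref{eq:cutlip} and the homogeneity of $\cE$,
\begin{align*}
\int(1-W^k)\,\cE\big(b^{k,+}\,|\,\lambda(x^{(k)},W^k)\big)
&=\int(1-W)\,\frac{\lambda^k}{\bar\lambda}\,\cE(b^+|\bar\lambda)+o(1)\\
&\to\int(1-W)\,\cE(b^+|\bar\lambda),
\end{align*}
and likewise for the second term in $\cA$. The path $x^{(k)}$ has finitely many jump times, which we
may take in $(0,T)$, so it defines a marking $\xi$ with finitely many values. This proves
\eqref{eq:chatter}.

Suppose now that $\bar S(W)=0$, and let $j'$ be a flux for $(\xi,W')$ with cost less than $\eps$.
Since $\cE(a|b)\ge(\sqrt a-\sqrt b)^2$, the Cauchy--Schwarz inequality shows that $j'$ is within
$O(\sqrt\eps)$ in $L^1$ of $(\lambda[\xi,W'](1-W'),\mu[\xi,W']W')$. Gronwall's lemma then gives
\begin{equation}\label{eq:relax}
\sup_t\nm{W^\xi_t-W_t}=O(\sqrt\eps).
\end{equation}

\smallskip\noindent\emph{Step 3: condition \textup{(L)}.}
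Take $\xi$ from Step 2, and let $m$ bound the number of events in its values. Let $\PP^1$ be the law
of the model with $r^y\equiv1$ for all $y$. By (F1), $\dd\PP/\dd\PP^1\ge\ee^{-O(n)}$ on the event that
every vertex has at most $m$ events.

Under $\PP^1$ the marks are autonomous and i.i.d., and their law has full support. By
\eqref{eq:cutlip}, Assumptions \ref{as:cont}--\ref{as:pos} hold. Forcing each mark into a fixed small
neighbourhood of a prescribed value of $\xi$ has probability at least $\ee^{-O(n)}$. Let these
neighbourhoods shrink slowly, and use $s_n/n\to\infty$ and Assumption \ref{as:init}. We obtain events
$E_n$ as in Proposition \ref{pr:lower}, on which every vertex has at most $m$ events, with
$\PP^1(E_n)\ge\ee^{-o(s_n)}$.

In case (i), (L) follows from Proposition \ref{pr:lower}(b) and \eqref{eq:chatter}. In case (ii), it
follows from Proposition \ref{pr:lower}(a) and \eqref{eq:relax}. In both cases we let $\eps\to0$ and
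use the continuity of $\Phi$.\qed

\end{document}
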